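# Clustering with Outliers on Graphs in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $k$-median, $k$-means and $k$-center with outliers in the shortest-path metric of a weighted graph with $n$ vertices and $m$ edges. The task is to open $k$ centers and discard $z$ vertices so that the remaining vertices are close to the centers. The known constant-factor approximations that respect both budgets take at least quadratic time, and for $k$-means the fastest takes about $n^4$ time. Faster algorithms open extra centers, discard extra vertices, or assume that the optimal clusters are large. We give a randomized $O(1)$-approximation algorithm for all three objectives that respects both budgets and runs in $\tilde O(m)$ time, for every $k$ and $z$.

## 1 Introduction

Clustering is a basic way to summarize a large data set, and large data sets are usually noisy. Since a few distant points can dominate the standard objectives, Charikar, Khuller, Mount and Narasimhan [CKMN01] introduced *clustering with outliers*, in which $z$ points may be discarded before the cost is measured. Without outliers, constant-factor approximations on graphs can be computed in near-linear time [Tho05, FNRS26]. With outliers, the scalable constant-factor algorithms all relax a budget or restrict the input, as Jiang [Jia26] observes for $k$-means. This leaves the following question.

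> *Can we cluster with outliers as quickly as without them, while respecting both budgets exactly?*

We consider a weighted undirected graph in which every vertex is both a data point and a possible center. We choose at most $k$ centers and $z$ outliers. The objective is the $\ell_p$ norm of the distances from the other vertices to their nearest centers. The cases $p=1,2,\infty$ correspond to $k$-median, $k$-means and $k$-center.

For $k$-means, the fastest known constant-factor algorithm that respects both budgets is due to Jiang [Jia26]. It has ratio $9+\varepsilon$ and takes $2^{O(1/\varepsilon^3)}n^4\log n$ time. Like the corresponding algorithms for $k$-median and $k$-center, it works with all pairwise distances. Our main result removes this bottleneck for all three objectives. Below, $\tilde O$ hides factors polylogarithmic in $n$ and in the largest edge length.

**Theorem 1.** *There is a randomized algorithm that, given a connected graph with $m$ edges of positive integer length, budgets $k$ and $z$, and $p\in\{1,2,\dots\}\cup\{\infty\}$, runs in $\tilde O(m)$ time and returns at most $k$ centers and exactly $z$ outliers. With high probability, the $\ell_p$ objective is within an absolute constant factor of the optimum.*

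The running time is optimal up to polylogarithmic factors. To our knowledge, no subquadratic algorithm with this guarantee was known on sparse graphs for any of the three objectives. Our constant is very large and we have not optimized it, so the improvement is in running time only. The theorem also gives a constant-factor algorithm for high-dimensional Euclidean inputs whose running time is arbitrarily close to linear (Corollary 15).

### 1.1 Related Work

For $k$-center with outliers, Charikar et al. [CKMN01] gave a greedy 3-approximation, and Chakrabarty, Goyal and Krishnaswamy [CGK16] gave an LP-based 2-approximation. Chen [Che08] obtained the first constant factor for $k$-median with outliers. Krishnaswamy, Li and Sandeep [KLS18] obtained $7.081+\varepsilon$ for $k$-median and $53.002+\varepsilon$ for $k$-means in time $n^{\mathrm{poly}(1/\varepsilon)}$. These ratios were improved to $6.994+\varepsilon$ [GMZ21] and $9+\varepsilon$ [Jia26], respectively. The last three papers also allow a restricted set of candidate centers, which we do not consider.

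Faster algorithms for $k$-means discard $(1+\varepsilon)z$ points [GR22, HFH+24] or assume that every optimal cluster has more than $z$ points [JZ26]. On graphs, Forster, Nazari, Rao and Skarlatos [FNRS26] gave near-linear time $(2+\varepsilon)$-approximations for $k$-center with outliers. One needs constant $k$ and discards $(1+\varepsilon)z$ vertices. The other opens $O(k/\varepsilon)$ centers.

Without outliers, Thorup [Tho05] approximated $k$-median and $k$-center on graphs in near-linear time. For $k$-means, the algorithms of [DS24, JJLL25] were followed by a near-linear one in [FNRS26].

### 1.2 Technical Contributions

Cohen's sketches [Coh97] estimate the sizes of all balls of a graph at once, but an exact outlier budget calls for exact counts. We therefore estimate every ball and search exactly only inside disjoint ones. Liu, Purohit, Svitkina, Vee and Wang [LPS+22] combined size sketches with exact searches of limited overlap in a similar way, for ancestor sets in scheduling. Three ingredients make this sufficient for clustering.

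- **An exact Lagrangian guarantee from approximate counts.** For facility location with penalties, we lose nothing on opening costs or penalties. A region whose size is too close to the break-even point either lies near a clearly profitable region or is isolated, and isolated regions can be counted exactly.
- **Mixing without losing coverage.** We round a convex combination of two solutions using seven extra centers and no extra outliers.
- **One link repairs a stable instance.** When removing a center is expensive, the problem splits into independent Voronoi cells. All vertices lost in this split can be replaced from a single unused cell that is adjacent to a used one.

We also use several known ideas. The radii and their greedy selection follow Mettu and Plaxton [MP03], and were combined with Cohen's sketches in [DS24, FNRS26]. Random-order net construction appears in [Tho05, EHS15]. Lagrangian search and rounding by stars follow [JV01, CKMN01, LS16]. Pairing an extra-centers algorithm with one for stable instances [ORSS12] follows Cohen-Addad et al. [CGL+25]. The closest work to Section 6 is [Jia26], which shows that most optimal clusters are isolated when centers are expensive, and then runs a dynamic program over cells.

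### 1.3 Organization

Sections 2 and 3 give definitions and an overview, and Section 4 develops the graph primitives. Section 5 solves the problem with 14 extra centers. Section 6 handles stable instances, and Section 7 combines the two algorithms.

## 2 Problem Definition and Preliminaries

Let $G=(V,E)$ have edge lengths in $\{1,\dots,W\}$ and shortest-path metric $d$. Put $\Delta=nW$, $B(v,r)=\{u:d(u,v)\le r\}$ and $N=n-z$. We assume $N>k\geq1$, since otherwise a solution of cost zero is immediate.

On $\mathbb R^n$, all $\ell_p$ norms with $p\ge\log_2 n$ agree within a factor 2. We may therefore assume $p\le\lceil\log_2 n\rceil$ and work with $p$-th powers.

A *solution* $(S,X)$ consists of centers $S\subseteq V$ and served vertices $X\subseteq V$, with $X=\varnothing$ if $S=\varnothing$. Define
$$\mathrm{cost}(S,X)=\sum_{v\in X}d(v,S)^p,\qquad \mathrm{cost}(S)=\min_{|X|=N}\mathrm{cost}(S,X),\qquad \mathsf{OPT}_j=\min_{1\le|S|\le j}\mathrm{cost}(S).$$
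Then $1\le \mathsf{OPT}_j\le n\Delta^p$ for $1\le j\le k$. We set $\mathsf{OPT}_0=\infty$. One run of Dijkstra's algorithm and a sort evaluate $\mathrm{cost}(S)$.

We write $x\lesssim y$ for $x\le 2^{O(p)}y$, with an absolute constant in the exponent. For example, $(a+b)^p\lesssim a^p+b^p$ for $a,b\ge0$. Our goal is a set of at most $k$ centers with $\mathrm{cost}(S)\lesssim\mathsf{OPT}_k$.

Radii are stored through their $p$-th powers, so all numbers we use are rationals with polylogarithmically many bits. Time bounds are in expectation until Section 7. "With high probability" means with failure probability $n^{-c}$, for any desired constant $c$.

| Symbol | Meaning |
|---|---|
| $N$ | number of vertices to serve |
| $\hat b(v,r)$ | estimated size of $B(v,r)$ |
| $f$, $T$ | price of a center, penalty for an outlier |
| $w(v)$, $\rho(v)$ | weight and radius of $v$ at price $f$ |
| $K_h$, $c_h$ | core and best sample of a hub $h$ |

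*Table 1: Notation.*

## 3 Technical Overview

The standard approach replaces the two budgets by a price $f$ per center and a penalty $T$ per outlier. It searches for prices at which the budgets are met on average, and then rounds. Two things stand in the way of doing this quickly.

First, consider many far-apart stars of almost equal size, where $N$ is the total size of the $k$ largest. Choosing a star that is one vertex too small forces us to serve a distant vertex. Approximate sizes cannot detect this mistake.

**Challenge 1.** *We must solve the priced problem without losing any factor on prices or penalties.*

Second, rounding leaves a few extra centers, and $\mathsf{OPT}_{k-1}/\mathsf{OPT}_k$ can be arbitrarily large. We cannot simply start from a smaller $k$.

**Challenge 2.** *We must handle instances in which a single center matters.*

### 3.1 Counting Exactly Where It Matters

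A tight group of vertices deserves a center when it has more than $\lambda=f/T$ members. A group of $1.5\lambda$ vertices has enough surplus to absorb estimation errors. Two nearby disjoint groups of size about $\lambda$ form such a group at a larger radius. Every remaining doubtful group is therefore isolated, and we can search all of them in $\tilde O(m)$ total time.

### 3.2 Avoiding the Extra Centers

If removing one center increases the optimum by a large factor, the optimal clusters are far apart. Each then has its own cell in a Voronoi partition that we can compute. We choose the cells, and how many vertices to serve in each, by solving a knapsack-type problem.

Some vertices served by the optimum may lie in unchosen cells. If the nearest unchosen cell is at distance $\ell$, each of them costs the optimum about $\ell^p$ or more, so there are few. That one cell contains enough vertices to replace them all.

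## 4 Estimating Ball Sizes and Choosing Hubs

**Lemma 2** ([Coh97]). *For any constant $\varepsilon>0$, one can build in $\tilde O(m)$ time a structure that returns an estimate of $|B(v,r)|$ in polylogarithmic time. With high probability, the estimates have relative error at most $\varepsilon$ for all $v$ and $r$ simultaneously.*

We build this structure once. After rescaling the estimates and raising them to at least 1, we condition throughout on
$$\max\{1,\ 0.99|B(v,r)|\}\le\hat b(v,r)\le|B(v,r)|.$$

**Definition 3.** For a price $f>0$, the *weight* $w(v)$ is the largest $x\in\{1,1.01,1.01^2,\dots\}$ with $\hat b(v,(f/x)^{1/p})\ge x$. The *radius* of $v$ is $\rho(v)=(f/w(v))^{1/p}$.

There are $O(\log n)$ possible weights, so all weights can be computed in $\tilde O(n)$ time. Since the test succeeds at $w(v)$ and fails at $1.01w(v)$,
$$w(v)\rho(v)^p=f,\qquad |B(v,\rho(v))|\ge w(v),\qquad |B(v,\rho(v)/2)|\le1.03\,w(v).\tag{1}$$

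**Lemma 4.** *Let the vertices of $A\subseteq V$ have radii $r(v)>0$ taking $O(\log n)$ distinct values. In $\tilde O(m)$ time we can find a set $H\subseteq A$ of* hubs *such that:*

*(a) $d(h,h')>10\max\{r(h),r(h')\}$ for all distinct $h,h'\in H$;*

*(b) every $v\in A$ has a hub $h$ with $r(h)\le r(v)$ and $d(v,h)\le10r(v)$.*

*Proof.* Scan $A$ by increasing radius, in random order within each radius class. Add $v$ to $H$ if it is *eligible*, meaning $d(v,H)>10r(v)$. This gives (a) and (b). We maintain all distances $d(u,H)$ by running Dijkstra's algorithm from each new hub and expanding only vertices whose distance decreases.

Fix a vertex $u$ and a class. Let $Q$ be the set of eligible vertices of the class that are strictly closer to $u$ than $H$ is. This set only shrinks, and $d(u,H)$ decreases exactly when the new hub lies in $Q$. In that event the hub is uniform in $Q$, so $|Q|$ at least halves with probability at least $1/2$. Hence $u$ is expanded $O(\log n)$ times per class in expectation. ∎

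The *core* of a hub is $K_h=B(h,r(h))$, and its *zone* is $B(h,5r(h))$. By (a), zones are pairwise disjoint. We draw $\Theta(\log n)$ uniform *samples* from each core. Let $F_h(s)=\sum_{u\in K_h}d(u,s)^p$, and let $c_h$ be the sample minimizing $F_h$.

**Lemma 5.** *In $\tilde O(m)$ total time we can compute, for every hub $h$ and each of its samples $c$, all distances from $c$ that are at most $4r(h)$, and hence also $c_h$. With high probability, for all hubs $h$ and all $s\in V$,*
$$F_h(c_h)+|K_h|\,d(s,c_h)^p\lesssim F_h(s).$$

*Proof.* Each truncated search expands only vertices of its own zone, so each edge is scanned $O(\log n)$ times.

Let $s_0$ minimize $F_h$ over $V$. At least half of the vertices $c\in K_h$ satisfy $|K_h|d(c,s_0)^p\le2F_h(s_0)$, and these have $F_h(c)\lesssim F_h(s_0)$. With high probability one of them is sampled, which bounds the first term. For the second, sum $d(s,c_h)^p\lesssim d(u,s)^p+d(u,c_h)^p$ over $u\in K_h$. ∎

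## 5 Clustering with Extra Centers in Near-Linear Time

### 5.1 Pricing Algorithm

Given $f,T>0$, put $\tau=T^{1/p}$ and $\lambda=f/T$. The parameter $\alpha=2^{O(p)}$ is chosen large enough for Lemma 6. None of the constants hidden in that proof depends on $\alpha$.

**Algorithm 1: SolvePriced$(f,T)$**

1. If $w(v)\ge1.5\lambda$, call $v$ *heavy* and set $r(v)=\rho(v)$. Otherwise, if $\hat b(v,31\tau)\ge1.5\lambda$, call $v$ *heavy* and set $r(v)=31\tau$. Apply Lemma 4 to the heavy vertices to get $H_1$.
2. Call $v$ *borderline* if it is not heavy, $\hat b(v,\tau)\ge0.99\lambda$, and $d(v,H_1)>310\tau$. Apply Lemma 4 to the borderline vertices with $r(v)=3\tau$ to get $H_2$.
3. For $i=1,2$, let $V_i$ be the union of the cores of $H_i$. Compute all $c_h$ by Lemma 5.
4. Open $C=\{c_h:h\in H_1\}$. Serve each $v\notin V_2$ with $d(v,C)^p\le\alpha T$.
5. For each $h\in H_2$, open $c_h$ and serve $K_h$ if $f+F_h(c_h)/\alpha\le T|K_h|$.

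### 5.2 Analysis

**Lemma 6.** *Algorithm 1 runs in $\tilde O(m)$ time. With high probability, its output $(S,X)$ satisfies*
$$f|S|+T(n-|X|)+\frac{\mathrm{cost}(S,X)}{\alpha}\ \le\ \min_{S^*\subseteq V}\Big(f|S^*|+\sum_{v\in V}\min\{d(v,S^*),\tau\}^p\Big).$$

*Proof.* The running time follows from Lemmas 4 and 5. The left side is at most
$$f|H_1|+\sum_{v\notin V_2}\min\Big\{T,\frac{d(v,C)^p}{\alpha}\Big\}+\sum_{h\in H_2}\min\Big\{T|K_h|,\ f+\frac{F_h(c_h)}{\alpha}\Big\}.\tag{2}$$

Let $S^*$ be a smallest minimizer of the right side. Write $\mathrm{pay}(v)=\min\{d(v,S^*),\tau\}^p$ and extend this additively to sets. Every $s\in S^*$ has $|B(s,\tau)|>\lambda$, because otherwise deleting $s$ would not increase the objective.

Every hub has $r(h)\le31\tau$. Since $H_1$ and $H_2$ are more than $310\tau$ apart, all zones of $H_1\cup H_2$ are disjoint. For both kinds of heavy hub, (1) and Step 1 give
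$$|K_h|\,r(h)^p\ge f,\qquad |K_h|\min\{4r(h),\tau\}^p\ge1.5f\qquad(h\in H_1).\tag{3}$$

Suppose $s$ is the only member of $S^*$ in the zone of a hub $h$, and let $u\in K_h$. Then $d(u,s)\le6r(h)$, every other member of $S^*$ is farther than $4r(h)$ from $u$, and $\tau\ge r(h)/31$. Hence $d(u,s)^p\lesssim\mathrm{pay}(u)$, and Lemma 5 gives
$$F_h(c_h)+|K_h|\,d(s,c_h)^p\lesssim\mathrm{pay}(K_h).\tag{4}$$

*Borderline hubs.* Let $S_2^*$ consist of the members of $S^*$ within distance $30\tau$ of $H_2$, and let $S_1^*=S^*\setminus S_2^*$. By Lemma 4(b), no member of $S_1^*$ is borderline.

If $s\in S^*$ is within $30\tau$ of $h\in H_2$, then it is within $2\tau$ of $h$. Otherwise $B(s,\tau)$ and $B(h,\tau)$ would be disjoint subsets of $B(h,31\tau)$ of total size at least $1.99\lambda$, and $h$ would be heavy. In particular, $B(s,\tau)\subseteq K_h$.

Let the zone of $h\in H_2$ contain $t$ members of $S^*$. We claim that the term of $h$ in (2) is at most $ft+\mathrm{pay}(K_h)$.

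- If $t=0$, then $\mathrm{pay}(K_h)=T|K_h|$.
- If $t=1$, the claim follows from (4).
- If $t\ge2$, we use $|K_h|<2\lambda$, which holds because $h$ is not heavy. It gives $F_h(c_h)\le2\lambda(6\tau)^p\lesssim f$.

The last sum in (2) is therefore at most $f|S_2^*|+\mathrm{pay}(V_2)$.

*Opening costs of heavy hubs.* Let $Z=V_1\cup\{v:d(v,S_1^*)<\tau\}$. This set is disjoint from $V_2$. Vertices outside $V_2$ are farther than $\tau$ from $S_2^*$. So each vertex outside $Z\cup V_2$ has $\mathrm{pay}(v)=T$, which covers its term in (2).

Call $s\in S_1^*$ *solitary* if it is the only member of $S^*$ in the zone of some hub of $H_1$. Let $b$ be the number of non-solitary members of $S_1^*$. Let $a$ be the number of zones of $H_1$ that miss $S^*$. The zones of $H_1$ avoid $S_2^*$, so
$$|H_1|\le a+(|S_1^*|-b)+b/2.$$
By (3), $\mathrm{pay}(Z)\ge1.5fa$. Therefore
$$f|H_1|+\tfrac12fb+\tfrac13\mathrm{pay}(Z)\le f|S_1^*|+\mathrm{pay}(Z).$$
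To finish the proof it suffices to show
$$\sum_{v\in Z}d(v,C)^p\lesssim fb+\mathrm{pay}(Z).\tag{5}$$

*Connection costs.* Every $s\in S_1^*$ has a hub $g\in H_1$ with
$$d(s,g)\le470\rho(s)\quad\text{and}\quad r(g)\le47\rho(s).$$
If $w(s)\ge1.5\lambda$, this is Lemma 4(b). Otherwise $\tau<1.5\rho(s)$, and it suffices to see that $d(s,H_1)\le310\tau$. For heavy $s$ this follows from Lemma 4(b). For other $s$ it holds because $\hat b(s,\tau)\ge0.99\lambda$ and $s$ is not borderline.

It follows that $d(s,C)\le517\rho(s)$, and so $w(s)d(s,C)^p\lesssim f$.

Now let $s$ be solitary in the zone of $h$. Either $g=h$, or $d(s,g)>5r(h)$ by Lemma 4(a). In both cases $r(h)\le94\rho(s)$, so $w(s)\lesssim f/r(h)^p\le|K_h|$ by (3). Then (4) gives $w(s)d(s,C)^p\lesssim\mathrm{pay}(K_h)$. Summing over solitary and non-solitary centers,
$$\sum_{s\in S_1^*}w(s)\,d(s,C)^p\lesssim fb+\mathrm{pay}(Z).\tag{6}$$

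Finally, consider $v\in Z$. If $d(v,S_1^*)\ge\tau$, then $v\in V_1$, so $d(v,C)\le62\tau$ while $\mathrm{pay}(v)=T$. Otherwise $\mathrm{pay}(v)=d(v,s)^p$ for some $s\in S_1^*$, and
$$d(v,C)^p\lesssim\mathrm{pay}(v)+d(s,C)^p.$$
If $d(v,s)>\rho(s)/2$, the last term is $\lesssim\mathrm{pay}(v)$. By (1), at most $1.03w(s)$ vertices have $d(v,s)\le\rho(s)/2$, and (6) bounds the sum of their last terms. This proves (5). ∎

### 5.3 Meeting the Outlier Budget

The next proof uses a standard rounding step, Lemma 16 in Appendix A. It makes all but three coordinates of a vector in $[0,1]^t$ integral while preserving three affine functions.

**Lemma 7.** *There is $\beta=2^{O(p)}$ with the following property. Given solutions $(S_1,X_1)$, $(S_2,X_2)$ and $\theta_1,\theta_2\ge0$ with $\theta_1+\theta_2=1$, we can find in $\tilde O(m)$ time a solution with*
$$|S|\le\sum_i\theta_i|S_i|+7,\qquad |X|\ge\sum_i\theta_i|X_i|,\qquad \mathrm{cost}(S,X)\le\beta\sum_i\theta_i\,\mathrm{cost}(S_i,X_i).$$

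*Proof.* Assume $\theta_1\ge\theta_2$, and treat $S_1$ and $S_2$ as disjoint copies. Form stars by attaching each member of $S_1$, a *leaf*, to its nearest member of $S_2$, a *root*. If $S_2$ is empty, each leaf is a star without a root.

Let $s_i(v)$ be the member of $S_i$ nearest to $v$, at distance $d_i(v)$. A vertex $v\in X_1\cap X_2$ is within $D(v)=2d_1(v)+d_2(v)$ of the root of $s_1(v)$. For $y\in[0,1]^{S_1\cup S_2}$, give each vertex of $X_1\cup X_2$ a coverage $\xi_v$ and a charge:

- If $v$ lies in $X_i$ only, then $\xi_v=y_{s_i(v)}$ and the charge is $\xi_vd_i(v)^p$.
- If $v$ lies in both, then $\xi_v=1$ and the charge is $y_{s_1(v)}d_1(v)^p+(1-y_{s_1(v)})D(v)^p$.

The size $\sum_sy_s$, the total coverage and the total charge are affine in $y$. Start with $y=\theta_i$ on $S_i$. The size is then $\sum_i\theta_i|S_i|$ and the coverage is $\nu=\sum_i\theta_i|X_i|$. Since $\theta_2\le\theta_1$, the charge is $\lesssim\sum_i\theta_i\mathrm{cost}(S_i,X_i)$.

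Apply Lemma 16 with one variable $x$ per star, where the leaves get $x$ and the root gets $1-x$. At most three stars remain fractional. Freeze everything except the leaves of those stars, and apply Lemma 16 again with one variable per leaf. Now at most six coordinates are fractional, so the support $S$ of $y$ has at most $\sum_sy_s+6$ members.

A leaf outside $S$ has its root, if any, in $S$. Hence $\xi_vd(v,S)^p$ is at most the charge of $v$ whenever $\xi_v>0$. The coverages lie in $[0,1]$ and sum to $\nu$, so serving the $\lfloor\nu\rfloor$ vertices nearest to $S$ costs at most the total charge. If $\nu$ is not an integer, open one more center at an unserved vertex and serve that vertex. ∎

**Lemma 8.** *For $1\le j\le k$, we can find in $\tilde O(m)$ time a set $S$ with $|S|\le j+14$ and, with high probability, $\mathrm{cost}(S)\lesssim\mathsf{OPT}_j$.*

*Proof.* Compare Lemma 6 with an optimal set of $j$ centers. The output of Algorithm 1 satisfies
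$$\mathrm{cost}(S,X)/\alpha+f(|S|-j)+T(N-|X|)\le\mathsf{OPT}_j.\tag{7}$$

Fix $T>0$. The solution $(V,V)$ satisfies (7) at $f=0$, and $(\varnothing,\varnothing)$ satisfies it at $f=nT$. Bisect this interval, keeping a solution with more than $j$ centers at the left end and one with at most $j$ at the right end. Stop when the interval has length at most $1/n$.

Average the two inequalities (7) with weights that make the average number of centers equal to $j$. The terms involving $f$ sum to at least $-1$. Lemma 7 then gives a solution with at most $j+7$ centers and
$$\mathrm{cost}(S,X)/(\alpha\beta)+T(N-|X|)\le2\,\mathsf{OPT}_j.\tag{8}$$

At $T=0$ the empty solution satisfies (8). At $T=3n\Delta^p$, inequality (8) forces $|X|\ge N$. Bisect on $T$ down to length $1/n$, keeping $|X|<N$ at the left end and $|X|\ge N$ at the right end. Average the two inequalities (8) with weights that make the average of $|X|$ equal to $N$. The terms involving $T$ sum to at least $-1$, so the average cost is at most $3\alpha\beta\,\mathsf{OPT}_j$.

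A second use of Lemma 7 gives at most $j+14$ centers that serve at least $N$ vertices at cost at most $3\alpha\beta^2\mathsf{OPT}_j$. The whole search makes polylogarithmically many calls to Algorithm 1. ∎

## 6 Clustering Stable Instances in Near-Linear Time

Let $\Gamma=2\cdot10^8+1$. Call $j\in\{1,\dots,k\}$ *stable* if $\mathsf{OPT}_{j-1}>\Gamma^p\,\mathsf{OPT}_j$. In particular, $j=1$ is stable. For stable $j$, we find $j$ centers of cost $\lesssim\mathsf{OPT}_j$.

### 6.1 Selection Algorithm

Fix a price $f$ and a length $\ell$. Apply Lemma 4 to all of $V$ with $r=\rho$, obtaining hubs $H$, and draw their samples. Assign each vertex to a nearest hub. This partitions $V$ into *cells*, and each cell contains the zone of its hub.

For a sample $c$ of $h$ and a vertex $v$ in the cell of $h$, define
$$\delta(c,v)=\begin{cases}d(c,v)&\text{if }d(c,v)\le4\rho(h),\\ d(c,h)+d(h,v)&\text{otherwise.}\end{cases}$$
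By Lemma 5, all these values can be computed in $\tilde O(m)$ time. Since $d(c,h)\le\rho(h)$,
$$d(c,v)\le\delta(c,v)\le\min\{1.5\,d(c,v),\ \rho(h)+d(h,v)\}.\tag{9}$$

An *option* for $h$ consists of a sample $c$ and a *count* $x$ between 0 and the size of the cell. Its *charge* is the sum of the $x$ smallest values $\delta(c,v)^p$ in the cell. There are $O(n\log n)$ options in total, and sorting gives all their charges.

Two distinct hubs $h,h'$ form a *link* if some edge $uv$, with $u$ in the cell of $h$ and $v$ in the cell of $h'$, satisfies
$$d(h,u)+\mathrm{length}(uv)+d(v,h')\le\ell.$$
There are at most $m$ links.

If $|H|>j$, call $I\subseteq H$ *admissible* if $|I|=j$ and $I$ contains exactly one end of some link, and set $q=\lfloor f/\ell^p\rfloor$. If $|H|=j$, the only admissible set is $H$, and $q=0$. If $|H|<j$, no set is admissible.

A *selection* is an admissible set together with one option for each of its hubs. Its count and charge are the sums over these options.

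**Algorithm 2: ClusterStable$(j)$**

1. For all powers of two $f\in[1,(8\cdot10^6)^pn\Delta^p]$ and $\ell\in[1,2\Delta]$:
   - Compute the hubs, samples, cells, options and links.
   - Search for a selection of count at least $N-q$, using Lemma 13 with $P=5^pf$.
   - If one is found, record its $j$ samples as a set of centers.
2. Return the recorded set of least cost, or any single vertex if there is none.

### 6.2 Analysis

#### 6.2.1 Quality of the Clustering

Let $j$ be stable and put $U=\mathsf{OPT}_j$. Let $S^*$ be an optimal set, which has exactly $j$ members by stability. Assign each of the $N$ vertices it serves to a nearest center. The cluster $O_s$ of $s\in S^*$ contains $s$. Write $n_s$ for its size and $U_s$ for its cost, and put $t_s=(U/n_s)^{1/p}$.

In this subsection, "outlier" refers to this optimal solution. Call $s$ *$L$-crowded* if $B(s,Lt_s)$ contains at least $n_s/2$ outliers.

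**Lemma 9.** *The balls $B(s,10^8t_s)$ for $s\in S^*$ are pairwise disjoint, and each contains only members of $O_s$ and outliers. Moreover, for some $L\in\{10^2,10^4,10^6\}$, at most two centers are $L$-crowded and no other center is $100L$-crowded.*

*Proof.* Let $s\ne s'$ be centers. Closing $s$ and sending $O_s$ to $s'$ gives, by Minkowski's inequality,
$$\Gamma U^{1/p}<\mathsf{OPT}_{j-1}^{1/p}\le U^{1/p}+n_s^{1/p}d(s,s').$$
By symmetry, $d(s,s')>2\cdot10^8\max\{t_s,t_{s'}\}$. So the balls are disjoint, and every vertex in the ball of $s$ has $s$ as its unique nearest center.

Suppose three centers are $10^8$-crowded. Close the one with the smallest cluster and discard that cluster. At each of the other two centers $s$, serve $\lceil n_s/2\rceil\le n_s$ outliers from its ball. This serves at least $N$ vertices with $j-1$ centers at cost at most $(1+2\cdot10^{8p})U\le\Gamma^pU$, contradicting stability.

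The sets of $L$-crowded centers for $L=10^2,10^4,10^6,10^8$ are thus nested and have at most two members each. Two consecutive ones must be equal. ∎

Fix this $L$. Call the $L$-crowded centers *crowded* and the others *clean*. Fix a power of two $f$ with
$$(4L)^pU\le f\le(8L)^pU.$$
Algorithm 2 tries this value. For every vertex $v$ and center $s$,
$$4Lt_s\,(n_s/w(v))^{1/p}\le\rho(v)\le8Lt_s\,(n_s/w(v))^{1/p}.\tag{10}$$
Let $h(s)$ be a hub that Lemma 4(b) provides for $s$.

**Lemma 10.** *Let $s\in S^*$ and $h=h(s)$. Then $K_h\subseteq B(s,100Lt_s)$, so distinct centers have distinct hubs. Furthermore:*

*(a) If $s$ is crowded, then $w(h)\ge n_s$.*

*(b) If $s$ is clean, then $d(s,h)\le2\rho(h)$, and with high probability some sample $c$ of $h$ has $d(c,s)^p\le10U_s/n_s$.*

*Proof.* By Markov's inequality, $B(s,Lt_s)$ contains at least $0.99n_s$ members of $O_s$. If $s$ is crowded, it therefore has at least $1.49n_s$ vertices.

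Either $w(s)>2n_s$, or (10) gives $\rho(s)\ge2Lt_s$ and then (1) gives $1.03w(s)\ge|B(s,Lt_s)|$. In both cases $w(s)\ge0.96n_s$, and $w(s)\ge n_s$ if $s$ is crowded. Since $w(h)\ge w(s)$, part (a) follows. Also $\rho(s)\le9Lt_s$ by (10), so
$$K_h\subseteq B(s,11\rho(s))\subseteq B(s,100Lt_s).$$

Now let $s$ be clean. By Lemma 9, $K_h$ consists of members of $O_s$ and fewer than $n_s/2$ outliers. Hence
$$0.96n_s\le w(h)\le|K_h|<1.5n_s,$$
and (10) gives $\rho(h)\ge2Lt_s$.

Call $u\in O_s$ *central* if $d(u,s)^p\le10U_s/n_s$. At most $n_s/10$ members of $O_s$ are not central. So at most $0.6n_s$ vertices of $K_h$ are not central, and at least a $3/8$ fraction of $K_h$ is central. With high probability some sample is central. Any central vertex of $K_h$ also shows that $d(s,h)\le10t_s+\rho(h)\le2\rho(h)$. ∎

In Algorithm 2, the same hubs and samples are used for all values of $\ell$ that share a price $f$.

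**Lemma 11.** *With high probability, for some $\ell$ tried by Algorithm 2, there is a selection of count at least $N-q$ and charge at most $5^pf$.*

*Proof.* Let $I^*=\{h(s):s\in S^*\}$. For clean $s$, choose the sample from Lemma 10(b) and keep the vertices of $O_s$. For crowded $s$, choose any sample of $h(s)$ and replace $O_s$ by $n_s$ vertices of $K_{h(s)}$. By Lemmas 9 and 10, this gives $N$ distinct vertices.

Serve each of these vertices that lies in a cell of $I^*$ from the sample chosen for that cell. Call the others *lost*. The options with the corresponding counts have total charge at most the sum of $\delta^p$ over the served vertices.

*Charge.* A crowded center with hub $h$ contributes at most $n_s(2\rho(h))^p\le2^pf$.

Let $s$ be clean, with hub $h$ and sample $c$. A vertex $v\in O_s$ in the cell of $h$ has $\delta(c,v)\le1.5(d(v,s)+d(s,c))$. By Minkowski's inequality, these vertices contribute at most $17^pU_s$ in total.

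Suppose instead that $v\in O_s$ lies in the cell of $h'\ne h$. Then $d(v,h)\ge d(h,h')/2$, while $d(s,h)\le2\rho(h)<d(h,h')/5$. Therefore
$$d(v,s)\ge0.3\,d(h,h').\tag{11}$$
If $h'\in I^*$, with chosen sample $c'$, then (9) and $d(v,h')\le d(v,h)$ give
$$\delta(c',v)\le\rho(h')+d(v,s)+d(s,h)\le d(v,s)+0.3\,d(h,h')\le2d(v,s).$$
The total charge is thus at most $2\cdot2^pf+(17^p+2^p)U\le5^pf$.

*Count and admissibility.* If $|H|=j$, then $I^*=H$ and nothing is lost. Otherwise let $\ell_0$ be the distance between $I^*$ and $H\setminus I^*$, and take the power of two $\ell\in[\ell_0,2\ell_0)$.

Every lost vertex belongs to a clean cluster, and by (11) it contributes at least $(0.15\ell)^p$ to $U$. The number of lost vertices is at most $U/(0.15\ell)^p\le f/\ell^p$, and hence at most $q$.

A path of length $\ell_0$ from $I^*$ to $H\setminus I^*$ contains an edge $uv$ leading from a cell of $I^*$ to a cell outside $I^*$. The hub of $u$ is no farther from $u$ than the start of the path is. The hub of $v$ is no farther from $v$ than the end of the path is. These two hubs form a link, so $I^*$ is admissible. ∎

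**Lemma 12.** *If a selection has count at least $N-q$ and charge $\lesssim f$, then its samples form a set $S$ with $\mathrm{cost}(S)\lesssim f$.*

*Proof.* By (9), the samples serve at least $N-q$ vertices of the selected cells at cost at most the charge. If $q>0$, some link joins a selected hub $h$ to an unselected hub $h'$. Since $d(h,h')\le\ell$, both have radius less than $\ell/10$. Hence $|K_{h'}|\ge f/\rho(h')^p\ge q$.

The vertices of $K_{h'}$ lie outside the selected cells and within $1.2\ell$ of the sample of $h$. Serving $q$ of them adds at most $q(1.2\ell)^p\lesssim f$. ∎

#### 6.2.2 Running Time

**Lemma 13.** *Given $P>0$ and an integer $N'\le n$, suppose some selection has count at least $N'$ and charge at most $P$. Then we can find, in $\tilde O(m)$ time, a selection of count at least $N'$ and charge at most $14P$.*

*Proof.* Delete all options of charge more than $P$. Every hub keeps its options of count zero.

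For $\mu\ge0$, we can minimize $\text{charge}-\mu\cdot\text{count}$ over all selections in $\tilde O(m)$ time. First choose the best option of each hub, which suffices if $|H|=j$. Otherwise sort the hubs by value. For each link and each choice of its selected end, the best set consists of that end and the best $j-1$ hubs outside the link. Prefix sums give its value with $O(1)$ operations. The minimizer satisfies
$$\text{charge}+\mu\,(N'-\text{count})\le P.\tag{12}$$

If the minimizer at $\mu=0$ has count at least $N'$, return it. At $\mu=2P$, (12) forces a count of at least $N'$. Bisect down to an interval of length $P/n$ whose two selections have counts on opposite sides of $N'$. As in Lemma 8, some convex combination of them has count $N'$ and charge at most $2P$. Let their hub sets be $I_1$ and $I_2$.

Partition $I_1\cup I_2$ into *blocks*. Each hub of $I_1\cap I_2$ is a block, and the hubs of $I_1\setminus I_2$ are paired with those of $I_2\setminus I_1$. If $|H|>j$, take one link witnessing the admissibility of each $I_i$. Merge the at most four blocks that contain ends of these two links.

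Let each block follow either the first or the second selection. Every such choice uses $j$ hubs. It is also admissible: if the merged block follows selection $i$, then the witness link of $I_i$ still has exactly one selected end.

Give each block a variable that interpolates between its two choices, starting from the convex combination above. Apply Lemma 16 to the count and the charge. Round each of the at most three fractional blocks to its choice of larger count. The count does not decrease, and each such block adds at most $4P$ to the charge. ∎

If the hypothesis of Lemma 13 fails, the procedure still stops within the same time bound, possibly without a selection.

**Lemma 14.** *Algorithm 2 runs in $\tilde O(m)$ time and returns at most $j$ centers. If $j$ is stable, their cost is $\lesssim\mathsf{OPT}_j$ with high probability.*

*Proof.* There are polylogarithmically many pairs $(f,\ell)$, and each takes $\tilde O(m)$ time. For the pair in Lemma 11, Lemmas 13 and 12 give centers of cost $\lesssim f\lesssim\mathsf{OPT}_j$. ∎

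## 7 Clustering General Instances

**Algorithm 3: ClusterWithOutliers$(G,k,z,p)$**

1. Build the estimates of Lemma 2.
2. If $k>14$, run the algorithm of Lemma 8 with $j=k-14$.
3. Run Algorithm 2 for every $j$ with $\max\{1,k-13\}\le j\le k$.
4. Return the set of least cost found, and discard the $z$ vertices farthest from it.

### 7.1 Quality of the Clustering and Running Time

*Proof of Theorem 1.* Every set considered has at most $k$ centers. Let $j$ be the largest stable index, which exists because 1 is stable.

If $j\ge k-13$, then $\mathsf{OPT}_j\le\Gamma^{13p}\mathsf{OPT}_k$, and Step 3 finds a set of cost $\lesssim\mathsf{OPT}_k$ by Lemma 14. Otherwise $k>14$ and none of $k-13,\dots,k$ is stable. Then $\mathsf{OPT}_{k-14}\le\Gamma^{14p}\mathsf{OPT}_k$, and Step 2 finds such a set by Lemma 8. Taking $p$-th roots gives an absolute constant ratio.

The expected time is $\tilde O(m)$. For a worst-case bound, make $O(\log n)$ independent runs, stop each at four times this bound, and return the best completed result, or any single center if no run completes. With high probability some run both finishes and succeeds. ∎

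### 7.2 Euclidean Inputs

**Corollary 15.** *For every fixed $\eta>0$, $k$-median, $k$-means and $k$-center with outliers on $n$ distinct points of $\mathbb R^D$ have randomized $O_\eta(1)$-approximations that respect both budgets and run in $\tilde O(Dn^{1+\eta})$ time. Here $\tilde O$ also hides polylogarithmic factors in the aspect ratio.*

*Proof.* Har-Peled, Indyk and Sidiropoulos [HIS13] construct, within this time, a graph on the points with $\tilde O(n^{1+\eta})$ edges that preserves all distances within a factor $O_\eta(1)$ with high probability. Scale the smallest distance to 1 and round the edge lengths up, which loses a factor 2. Restricting centers to input points loses another factor 2, since each optimal center can be moved to the nearest point of its cluster. Now apply Theorem 1. ∎

## Appendix A: Rounding with Three Constraints

**Lemma 16.** *Let $x\in[0,1]^t$ have $O(1)$ distinct coordinate values, and let three affine functions have integer linear coefficients. In $\tilde O(t)$ time we can find $y\in[0,1]^t$ that gives all three functions the same values as $x$ does and has at most three fractional coordinates.*

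*Proof.* Add the fractional coordinates to a working set one at a time. Each coordinate has a coefficient vector in $\mathbb Z^3$. Whenever the vectors of the working set are linearly dependent, move along a dependency until some coordinate reaches 0 or 1, and remove that coordinate. This preserves the three functions and happens at most $t$ times.

Between insertions, the working set has independent vectors and hence at most three members. Their values are the unique solution of a linear system determined by $x$ and by the integral and untouched coordinates. By Cramer's rule, they have polylogarithmically many bits. ∎

## References

- [CGK16] D. Chakrabarty, P. Goyal, R. Krishnaswamy. The non-uniform $k$-center problem. ICALP 2016.
- [CGL+25] V. Cohen-Addad, F. Grandoni, E. Lee, C. Schwiegelshohn, O. Svensson. A $(2+\varepsilon)$-approximation algorithm for metric $k$-median. arXiv:2503.10972.
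- [Che08] K. Chen. A constant factor approximation algorithm for $k$-median clustering with outliers. SODA 2008.
- [CKMN01] M. Charikar, S. Khuller, D. Mount, G. Narasimhan. Algorithms for facility location problems with outliers. SODA 2001.
- [Coh97] E. Cohen. Size-estimation framework with applications to transitive closure and reachability. J. Comput. Syst. Sci., 1997.
- [DS24] M. Dupré la Tour, D. Saulpic. Almost-linear time approximation algorithm to Euclidean $k$-median and $k$-means. arXiv, 2024.
- [EHS15] D. Eppstein, S. Har-Peled, A. Sidiropoulos. Approximate greedy clustering and distance selection for graph metrics. arXiv, 2015.
- [FNRS26] S. Forster, Y. Nazari, R. Rao K. N., A. Skarlatos. Faster randomized and deterministic $k$-clustering on graphs. arXiv:2607.07615.
- [GMZ21] A. Gupta, B. Moseley, R. Zhou. Structural iterative rounding for generalized $k$-median problems. ICALP 2021.
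- [GR22] C. Grunau, V. Rozhoň. Adapting $k$-means algorithms for outliers. ICML 2022.
- [HFH+24] J. Huang, Q. Feng, Z. Huang, J. Xu, J. Wang. Near-linear time approximation algorithms for $k$-means with outliers. ICML 2024.
- [HIS13] S. Har-Peled, P. Indyk, A. Sidiropoulos. Euclidean spanners in high dimensions. SODA 2013.
- [Jia26] T. Jiang. A combinatorial $(9+\epsilon)$-approximation for $k$-means with outliers. arXiv:2612.26117.
- [JJLL25] S. H.-C. Jiang, Y. Jin, J. Lou, P. Lu. Local search for clustering in almost-linear time. arXiv:2504.03513.
- [JV01] K. Jain, V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. J. ACM, 2001.
- [JZ26] T. Jiang, Y. Zhou. Simple KNN-based outlier detection achieves robust clustering. arXiv:2605.07130.
- [KLS18] R. Krishnaswamy, S. Li, S. Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. STOC 2018.
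- [LPS+22] Q. C. Liu, M. Purohit, Z. Svitkina, E. Vee, J. R. Wang. Scheduling with communication delay in near-linear time. STACS 2022.
- [LS16] S. Li, O. Svensson. Approximating $k$-median via pseudo-approximation. SIAM J. Comput., 2016.
- [MP03] R. Mettu, C. G. Plaxton. The online median problem. SIAM J. Comput., 2003.
- [ORSS12] R. Ostrovsky, Y. Rabani, L. Schulman, C. Swamy. The effectiveness of Lloyd-type methods for the $k$-means problem. J. ACM, 2012.
- [Tho05] M. Thorup. Quick $k$-median, $k$-center, and facility location for sparse graphs. SIAM J. Comput., 2005.
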